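\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Real}{\mathbb R}
\newcommand{\R}{\mathrm R}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\track}{\operatorname{track}}

\title[Homotopy types of fibres]{A short proof of the bound on the number of homotopy types of fibres of a semi-algebraic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Basu and Vorobjov that the fibres of a semi-algebraic map have at most singly exponentially many homotopy types. The proof needs no stratification theory and no homology. It also improves the bound: for subsets of $\R^{m+n}$ defined by $s$ polynomials of degree at most $d$ over a real closed field $\R$, and projected to $\R^n$, we obtain $(O(sd^2))^{(m+1)n}$.
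\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\R^{m+n}$ be a semi-algebraic set over a real closed field $\R$, and project it to the last $n$ coordinates. We regard the fibre over $y\in\R^n$ as a subset $S_y$ of $\R^m$. Only finitely many topological types occur among these fibres, by the following theorem of Hardt.

\begin{theorem}[{\cite{Hardt}, \cite[Theorem 9.3.2]{BCR}}]\label{the:hardt}
Given semi-algebraic sets $S_1,\dots,S_q\subset\R^{m+n}$, one can partition $\R^n$ into finitely many semi-algebraic sets $W$ with the following property. For $w\in W$, some semi-algebraic homeomorphism of $\R^m\times W$ onto itself preserves the second coordinate and carries every $S_i\cap(\R^m\times W)$ onto $(S_i)_w\times W$.
\end{theorem}

The partitions provided by cylindrical decomposition can have doubly exponential size. Basu and Vorobjov \cite{BV} proved that the number of \emph{homotopy} types of fibres is only singly exponential. Their proof has three substantial inputs. It replaces $S$ by a homotopy equivalent closed set, using \cite{GV05,BPR}. It applies the semi-algebraic form of Thom's isotopy lemma \cite{CS} to a Whitney stratification of that set. It then counts the chambers of a discriminant by Alexander duality, Mayer--Vietoris inequalities and the spectral sequence of \cite{GVZ}. Basu \cite{Basu} later found a different argument, by homotopy colimits, which is valid in o-minimal structures. It controls only the dependence on the number $s$ of defining sets, giving $O(s^{(m+3)n})$ homotopy types and $O(s^{(m+1)n})$ stable homotopy types.

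In this paper we prove the semi-algebraic theorem of \cite{BV}, with a better bound, without any of these three inputs. (We do not treat its Pfaffian analogue.) We keep the plan of \cite{BV}: perturb, then count chambers. The perturbed sets we use are open versions of those of Gabrielov and Vorobjov \cite{GV09}, who showed, by a long argument with nerves, that they are homotopy equivalent to the original set. Our main observation is that no such theorem is needed. A \emph{nested pair} of these sets determines the homotopy type, for a reason that takes a few lines, and a suitable pair exists by compactness. We count chambers from the degree of the discriminant alone, as Orevkov and Kharlamov \cite{OK} did for non-singular hypersurfaces. The barycentric retraction and the vector field used below are standard constructions.

Section~\ref{sec:sa} contains the statement and an example. Section~\ref{sec:proof} contains the proof, together with the classical facts that it quotes.

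\section{The semi-algebraic bound}\label{sec:sa}

Throughout, $m,n,s,d\ge1$. Fix a family
\[
\mathcal P=\{P_1,\dots,P_s\}\subset\R[X_1,\dots,X_m,Y_1,\dots,Y_n].
\]
A subset of $\R^{m+n}$ is \emph{$\mathcal P$-semi-algebraic} if it consists of the points at which $(\sign P_1,\dots,\sign P_s)$ lies in a prescribed subset of $\{-1,0,1\}^s$. These are exactly the sets described by Boolean combinations of the conditions $P_i=0$, $P_i>0$, $P_i<0$.

\subsection{Main result}

\begin{theorem}\label{the:main}
If all $P_i$ have degree at most $d$, then $\R^n$ has a subset $A$ of cardinality
\[
\#A\le 6\,(704\,s\,d^2)^{(m+1)n}
\]
with the following property. Each $y\in\R^n$ can be matched with a point $z\in A$ so that $S_y$ and $S_z$ are semi-algebraically homotopy equivalent for all $\mathcal P$-semi-algebraic sets $S$ at once.
\end{theorem}

\begin{remark}
This bound is $s^{(m+1)n}(2d)^{O(mn)}$. It therefore implies both the bound $(2^msnd)^{O(nm)}$ of \cite[Theorem 2.1]{BV} and the refinement $s^{2(m+1)n}(2^mnd)^{O(nm)}$ given there.
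\end{remark}

The exponent of $s$ in Theorem~\ref{the:main} cannot be lowered.

\begin{example}
For an integer $q\ge2$, let $\mathcal P$ consist of the $s=(m+n)q$ polynomials $X_j-iq^j$ and $X_1+\dots+X_m+i-Y_k$, where $0\le i<q$, $1\le j\le m$ and $1\le k\le n$. The equations
\[
X_j=i_jq^j\quad(1\le j\le m),\qquad X_1+\dots+X_m+i_0=Y_k
\]
define a set whose fibre over $y$ is non-empty exactly when $y_k=\sum_{j=0}^m i_jq^j$. So no two points of $\{0,1,\dots,q^{m+1}-1\}^n$ can be matched with the same $z$, and $\#A\ge(s/(m+n))^{(m+1)n}$.
\end{example}

\section{Proof of Theorem~\ref{the:main}}\label{sec:proof}

\subsection{Main ideas}

Write $y\sim z$ if $S_y$ and $S_z$ are semi-algebraically homotopy equivalent for every $\mathcal P$-semi-algebraic set $S$. We show that any sufficiently long finite list of points contains two equivalent ones.

For the points of the list, we replace each fibre by a pair of sets, defined by comparing the polynomials with $8(m+1)$ thresholds. The pair determines the homotopy type of the fibre, even after a small perturbation of the polynomials (Section~\ref{sub:pair}). Up to homeomorphism, the pair does not change within a connected component of the complement of a hypersurface of small degree (Section~\ref{sub:regular}). The pigeonhole principle finishes the proof (Section~\ref{sub:end}).

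We take $\R=\Real$ until the last step, where we transfer the result to all real closed fields.

\subsection{Notations}\label{sub:notations}

Let $D$ be the closed unit ball in $\Real^m$. Put
\[
F_0=1-|X|^2,\qquad F_i=F_0^{\,d}\,P_i(X/F_0,\,Y)\quad(1\le i\le s).
\]
These are polynomials of degree at most $3d$, and we write $F=(F_0,\dots,F_s)$. For a polynomial map $f=(f_0,\dots,f_s)\colon D\to\Real^{s+1}$ and a set $\Sigma\subset\{-1,0,1\}^{s+1}$, let
\[
Z(f,\Sigma)=\{x\in D\mid \sign f(x)\in\Sigma\}.
\]
We consider only sets $\Sigma$ in which every $\sigma$ has $\sigma_0=1$.

The map $x\mapsto x/(1-|x|^2)$ is a semi-algebraic homeomorphism of the interior of $D$ onto $\Real^m$. Hence for each $\mathcal P$-semi-algebraic $S$ there is a $\Sigma$ such that, for all $y$, the fibre $S_y$ is semi-algebraically homeomorphic to $Z(F(\cdot,y),\Sigma)$.

\subsection{Replacing a set by a pair of sets}\label{sub:pair}

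In this subsection ``open set'' means open in $D$.

Fix $(f,\Sigma)$ and let $Z=Z(f,\Sigma)$. By the triangulation theorem \cite[Theorem 9.2.1]{BCR}, a semi-algebraic homeomorphism identifies $D$ with a finite $m$-dimensional simplicial complex, in such a way that $\sign f$ is constant on each open simplex $\tau$. Linear combinations of points will be taken in this complex.

Let $\hat\tau$ be the barycentre of $\tau$, and write $x=\sum_\tau w_\tau(x)\hat\tau$ in the barycentric coordinates of the barycentric subdivision. The simplices $\tau$ with $w_\tau(x)>0$ form a chain of faces, and the largest of them contains $x$. Put
\[
w=\sum_{\tau\subset Z}w_\tau,\qquad C=\{w=1\},\qquad U=\{w>0\},
\]
and, for $x\in U$ and $0\le t\le1$,
\[
r(x)=\frac1{w(x)}\sum_{\tau\subset Z}w_\tau(x)\hat\tau,\qquad H_t(x)=(1-t)x+t\,r(x).
\]
Then $C$ is a subcomplex of the subdivision, $U$ is open, $C\subset Z\subset U$, and $r\colon U\to C$ is a retraction. If $x$ lies in an open simplex $\tau\subset Z$, then so does $H_t(x)$ for every $t\in[0,1]$, because its $\hat\tau$-coordinate stays positive. In particular, $C$ is a semi-algebraic deformation retract of $Z$. For $L\subset U$, let $\track(L)=\bigcup_{0\le t\le1}H_t(L)$.

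For a map $g\colon D\to\Real^{s+1}$ and $a,b>0$, let
\[
V_g(a,b)=\bigcup_{\sigma\in\Sigma}\bigl\{x\in D\bigm| |g_i(x)|<a\text{ if }\sigma_i=0,\ \ \sigma_ig_i(x)>b\text{ if }\sigma_i\ne0\bigr\}.
\]
By \emph{thresholds} we mean positive numbers $a_k,b_k,a_k',b_k'$, $0\le k\le m$. We denote the least of them by $\theta$, and set
\[
T_g=\bigcup_{k=0}^mV_g(a_k,b_k),\qquad T_g'=\bigcup_{k=0}^mV_g(a_k',b_k').
\]

\begin{lemma}\label{lem:pair}
Given finitely many pairs $(f,\Sigma)$, there is one choice of thresholds such that, for each of these pairs and every $g$ with $\max_i|g_i-f_i|\le\theta/2$ on $D$,
\begin{equation}\label{eq:pair}
C\subset T_g\subset U,\qquad \track(T_g)\subset T_g'\subset U.
\end{equation}
\end{lemma}

\begin{proof}
Consider one pair first. Let $V^-(a,b)$ be the open set $V_f(a/2,2b)$. For $a\ge0$, let $V^+(a,b)$ be the compact set defined like $V_f(2a,b/2)$, but with weak inequalities. For $g$ as in the statement and $a,b\ge\theta$,
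\begin{equation}\label{eq:slack}
V^-(a,b)\subset V_g(a,b)\subset V^+(a,b).
\end{equation}
Call a subset of $Z$ a \emph{block} if it is a finite union of compact sets, on each of which $\sign f$ is constant. The track of a block is a block, since $H_t$ preserves the open simplices of $Z$. Compactness gives two further facts.
\begin{itemize}
\item[(a)] If $L$ is a block and $b$ is small enough, then $L\subset V^-(a,b)$ for all $a>0$.
\item[(b)] For $b>0$, the set $V^+(0,b)=\bigcap_{a>0}V^+(a,b)$ is a block. An open set containing it contains $V^+(a,b)$ for all small $a$.
\end{itemize}

Let $C_k$ be the intersection of $C$ with the $k$-skeleton of the original complex, with $C_{-1}=\emptyset$. For $k=0,\dots,m$ in turn, we choose $b_k,b_k',a_k',a_k$, in this order, so as to have
\begin{equation}\label{eq:cover}
C_k\subset\bigcup_{j\le k}V^-(a_j,b_j).
\end{equation}
\begin{enumerate}
\item By induction, the compact set $L=C_k\setminus\bigcup_{j<k}V^-(a_j,b_j)$ misses the $(k-1)$-skeleton. It therefore meets each open $k$-simplex in a compact set, and so is a block. By (a), choose $b_k$ with $L\subset V^-(a,b_k)$ for all $a>0$. Then \eqref{eq:cover} will hold whatever $a_k$ is.
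\item By (a), choose $b_k'$ with $\track(V^+(0,b_k))\subset V^-(a,b_k')$ for all $a>0$.
\item By (b), choose $a_k'$ with $V^+(a_k',b_k')\subset U$.
\item The points of $U$ whose track lies in $V^-(a_k',b_k')$ form an open set, which contains $V^+(0,b_k)$ by the second step. By (b), choose $a_k$ so that this set contains $V^+(a_k,b_k)$.
\end{enumerate}
As $C_m=C$, the inclusions \eqref{eq:pair} follow from \eqref{eq:slack}, \eqref{eq:cover} and the last two steps. At each step every sufficiently small positive value works, so we can make the choices for all the given pairs simultaneously.
\end{proof}

In the next lemma, a tilde marks the objects attached to a second map $\tilde f$.

\begin{lemma}\label{lem:compare}
Suppose that \eqref{eq:pair} holds both for $(f,\Sigma,g)$ and for $(\tilde f,\Sigma,\tilde g)$. If some homeomorphism $h\colon T_g'\to T_{\tilde g}'$ carries $T_g$ onto $T_{\tilde g}$, then $Z$ and $\tilde Z$ are semi-algebraically homotopy equivalent.
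\end{lemma}

\begin{proof}
Consider $\alpha=\tilde r\circ h\colon C\to\tilde C$ and $\beta=r\circ h^{-1}\colon\tilde C\to C$. For $x\in C$ we have $h(x)\in T_{\tilde g}$. Hence $\tilde H_t(h(x))\in T'_{\tilde g}$, and $h^{-1}$ sends this point into $T_g'\subset U$. Thus
\[
r\circ h^{-1}\circ\tilde H_t\circ h\colon C\to C\qquad(0\le t\le1)
\]
is a well-defined homotopy from the identity to $\beta\circ\alpha$. By symmetry, $\alpha\circ\beta$ is also homotopic to the identity.

By simplicial approximation \cite[\S\S3.4--3.5]{Spanier}, every map between finite complexes is homotopic to a piecewise linear one, and homotopic piecewise linear maps are semi-algebraically homotopic. So $C$ and $\tilde C$ are semi-algebraically homotopy equivalent, and therefore so are $Z$ and $\tilde Z$.
\end{proof}

\subsection{Regular parameters}\label{sub:regular}

Fix thresholds, and let $\Theta$ consist of them and their negatives, so that $\#\Theta\le8(m+1)$. To a \emph{parameter} $p=(y,u,v)$, with $y\in\Real^n$, $u\in\Real^{s+1}$ and $v\in(\Real^m)^{s+1}$, we attach the map $g^p$ with components
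\[
g^p_i(x)=F_i(x,y)-u_i-\langle v_i,x\rangle\qquad(0\le i\le s).
\]
Call $p$ \emph{regular} if, at every $x\in\Real^m$, the gradients $\nabla g_i^p(x)$ for those $i$ with $g^p_i(x)\in\Theta$ are linearly independent. All gradients are taken with respect to $x$.

\begin{lemma}\label{lem:flow}
Suppose that $|u_0+\langle v_0,x\rangle|<\theta$ on $D$. Let $p(t)=(y(t),u,v)$, $0\le t\le1$, be a smooth path of regular parameters, and put $g=g^{p(0)}$, $\tilde g=g^{p(1)}$. Then, for every $\Sigma$, some homeomorphism $T_g'\to T'_{\tilde g}$ carries $T_g\cap T_g'$ onto $T_{\tilde g}\cap T_{\tilde g}'$.
\end{lemma}

\begin{proof}
Put $G_i(x,t)=g_i^{p(t)}(x)$. There is a smooth map $\xi\colon\Real^m\times[0,1]\to\Real^m$ such that, for each $i$,
\[
\partial_tG_i+\langle\nabla G_i,\xi\rangle=0\qquad\text{wherever }G_i\in\Theta.
\]
Indeed, near a given point only the indices with $G_i\in\Theta$ at that point matter. Their gradients are independent, so local solutions exist. The conditions are affine in $\xi$, so a partition of unity glues these solutions.

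The field $(\xi,1)$ is tangent to each smooth hypersurface $G_i=c$, $c\in\Theta$. Hence the signs of all the $G_i-c$ are constant along its trajectories. The compact set $\Omega=\{x\in D\mid G_0\ge\theta\}$ does not depend on $t$, and $G_0<\theta$ on $\partial D$. So trajectories through $\Omega\times[0,1]$ stay in that set and exist for all $t\in[0,1]$. The flow gives a homeomorphism $h$ of $\Omega$ with
\[
\sign(\tilde g_i(h(x))-c)=\sign(g_i(x)-c)\qquad(0\le i\le s,\ c\in\Theta).
\]
The sets $T_g,T_g'$ and $T_{\tilde g},T'_{\tilde g}$ are defined by these signs, and they lie in $\Omega$ because $\sigma_0=1$ for all $\sigma\in\Sigma$. So a restriction of $h$ is the required map.
\end{proof}

We use the following classical form of B\'ezout's inequality.

\begin{proposition}[{Perron \cite[Satz 57]{Perron}; see also \cite{Ploski}}]\label{prop:perron}
Any $N+1$ real polynomials in $N$ variables, of degrees at most $d_0,\dots,d_N\ge1$, satisfy a non-zero real polynomial relation of degree at most $d_0\cdots d_N$.
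\end{proposition}

\begin{lemma}\label{lem:disc}
There is a non-zero polynomial $\Delta(y,u,v)$ of degree at most
\[
E=(44s)^{m+1}(4d)^{2m+1}
\]
which vanishes at every parameter that is not regular.
\end{lemma}

\begin{proof}
Suppose that regularity of $p$ fails at $x$. Among the gradients concerned, take a minimal dependent family. Let $I$ be its index set, $j=\min I$, and $c_i=g_i^p(x)\in\Theta$ for $i\in I$. Then $\#I\le m+1$, and by minimality $\nabla g^p_j(x)$ is a linear combination of the other members of the family. So, for some real $\lambda_i$,
\begin{align*}
v_j&=\nabla F_j(x,y)-\sum_{i\in I\setminus\{j\}}\lambda_i\bigl(\nabla F_i(x,y)-v_i\bigr),\\
u_i&=F_i(x,y)-\langle v_i,x\rangle-c_i\qquad(i\in I).
\end{align*}
Fix $(I,c)$ and substitute the first line into the second. This expresses $m+\#I$ coordinates of $p$ as polynomials of degree at most $3d+1\le4d$ in the remaining coordinates of $p$ and the $m+\#I-1$ variables $x,\lambda$. Thus $p$ lies in the image of a polynomial map $\Real^N\to\Real^{N+1}$, where $N+1$ is the dimension of the parameter space. At most $2m+1$ components of this map are non-linear. By Proposition~\ref{prop:perron}, a non-zero polynomial $\Delta_{I,c}$ of degree at most $(4d)^{2m+1}$ vanishes on the image.

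A pair $(I,c)$ is a subset of $\{0,\dots,s\}\times\Theta$ with at most $m+1$ elements. The number of pairs is therefore at most
\[
\sum_{\ell\le m+1}\binom{8(m+1)(s+1)}{\ell}\le\bigl(8e(s+1)\bigr)^{m+1}\le(44s)^{m+1}.
\]
Let $\Delta$ be the product of the $\Delta_{I,c}$.
\end{proof}

\subsection{Proof of Theorem~\ref{the:main}}\label{sub:end}

The last fact we quote is Warren's bound, in the case of a single polynomial.

\begin{proposition}[{\cite[Theorem 2]{Warren}}]\label{prop:warren}
The complement in $\Real^n$ of the zero set of a polynomial of degree at most $E\ge1$ has at most $6(2E)^n$ connected components.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Let $M=6(2E)^n$, so that $M\le6(704sd^2)^{(m+1)n}$. It suffices to prove:
\begin{equation}\tag{$*$}
\text{among any points }y_0,\dots,y_M\in\R^n\text{ there are }y_i\sim y_j\text{ with }i\neq j.
\end{equation}
For then $\sim$ has at most $M$ classes, and we let $A$ contain one point of each.

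\emph{The case $\R=\Real$.} Choose thresholds by Lemma~\ref{lem:pair} for all the pairs $(F(\cdot,y_j),\Sigma)$, and then take $\Delta$ from Lemma~\ref{lem:disc}. The product $\prod_{j=0}^M\Delta(z_j,u,v)$ is a non-zero polynomial in $(z_0,\dots,z_M,u,v)$. Choose a point where it does not vanish, so close to $(y_0,\dots,y_M,0,0)$ that each $g^{(z_j,u,v)}$ is within $\theta/2$ of $F(\cdot,y_j)$ on $D$. Then \eqref{eq:pair} holds for every triple $(F(\cdot,y_j),\Sigma,g^{(z_j,u,v)})$; in particular $T_g\subset T_g'$ for these maps $g$. Also $|u_0+\langle v_0,x\rangle|\le\theta/2$ on $D$.

By Proposition~\ref{prop:warren}, two points $z_i,z_j$ with $i\ne j$ lie in the same component of the open set $\{y\mid\Delta(y,u,v)\ne0\}$. Join them by a smooth path in that component. Lemmas~\ref{lem:flow} and~\ref{lem:compare} show that $Z(F(\cdot,y_i),\Sigma)$ and $Z(F(\cdot,y_j),\Sigma)$ are semi-algebraically homotopy equivalent for every $\Sigma$. By Section~\ref{sub:notations}, $y_i\sim y_j$.

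\emph{The general case.} Fix $m,n,s,d$. Say that a map has \emph{complexity} at most $\kappa$ if its graph is defined by a quantifier-free formula in at most $\kappa$ polynomials of degree at most $\kappa$. Apply Theorem~\ref{the:hardt} over $\Real$ to the sign sets of the general $s$-tuple of polynomials of degree at most $d$ in $X$, with the coefficients as parameters. We get finitely many model tuples, such that every tuple is carried to a model by a sign-preserving homeomorphism of $\Real^m$ of bounded complexity.

For each two models and each set of sign vectors, fix a semi-algebraic homotopy equivalence between the two resulting sets, with its inverse and homotopies, if one exists. There are finitely many such choices. By composition we obtain $\kappa=\kappa(m,s,d)$ such that, over $\Real$, whenever $y\sim z$ all the maps and homotopies involved can be taken of complexity at most $\kappa$.

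With this bound on complexity added, the assertion that $(*)$ holds for every $\mathcal P$ is a first-order sentence in the language of ordered fields. It is true in $\Real$. By the Tarski--Seidenberg principle \cite[Chapter 5]{BCR}, it is true in every real closed field.
\end{proof}

\end{document}
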